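# Factor analysis of high-dimensional time series with series-specific change-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much structural instability a large factor model can bear when each of its $n$ series, observed over $T$ periods, has its own change-points in the loadings. For an arbitrary pattern of change-points, $B$ per series on average, the minimax mean squared error for the common component is of order $1/n+1/T+(B/T)\log(eT/B)$. We attain it in polynomial time, without knowing the number of factors and without conditions on the factor path or on the sizes and spacing of the changes. Principal components, however localised or tuned, can have error of order $T^{-1/2}$ with one change-point per series. When the change-points are dispersed in time, we locate those of each series as if the factors were observed. In that setting we also find the minimax rate for the factors, which is $1/n+B^3/T$ for $T\le n^2$. Thus the common component can be estimated consistently if and only if $B=o(T)$, and the factors if and only if $B=o(T^{1/3})$. The idiosyncratic components may be nonstationary and dependent in both dimensions.

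## 1 Introduction

Long panels of macroeconomic and financial series are routinely summarised by a few latent factors. The exposure of a series to these factors changes when a firm merges, a sector is deregulated or a statistic is redefined. Such events rarely occur at the same date for different series.

The theory of factor models treats instability in three ways. The first asks when it can be ignored. Stock and Watson (2002) and Bates et al. (2013) show that principal component analysis (PCA) remains consistent under mild instability. For breaks of fixed size, their conditions allow only a vanishing fraction of the series to be affected. The second lets the loadings vary smoothly and applies PCA locally (Motta et al., 2011; Su and Wang, 2017). This recovers the factors up to a transformation that itself varies in time.

The third allows large breaks at dates shared by the panel. Barigozzi, Cho and Fryzlewicz (2018) estimate multiple change-points of this kind in the common and idiosyncratic components, and prove that PCA is consistent on the resulting segments. Further methods and sharper rates are given by Ma and Su (2018), Baltagi et al. (2021), Barigozzi, Cho and Trapani (2024), Duan et al. (2025) and, for tensors, Zhang et al. (2026). These analyses need long segments on which the whole panel is stable, and most rewrite the model as a stable one with finitely many pseudo-factors.

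None of the three covers a panel in which every series has one large break at its own date. Such a panel has no long stable segment, and its number of pseudo-factors can be of order $n\wedge T$. There are tests of stability for individual series (Breitung and Eickmeier, 2011) and against general alternatives (Peng et al., 2024). Collilieux et al. (2019) segment series-specific means under a stable factor structure. To our knowledge, it has remained open what can be estimated when the loadings have arbitrary series-specific change-points. Our contributions, in the order of the paper, are as follows.

(a) *We construct a polynomial-time estimator of the common component that is minimax optimal over all patterns of change-points* (Theorems 1 and 2, Section 3). The rate is sharp in the dimensions, the number of change-points and the number of factors, logarithms included. Common change-points are a special case.

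(b) We show that PCA cannot attain this rate, whatever the segmentation, bandwidth or factor number (Proposition 1).

(c) We detect and locate the change-points of all series simultaneously. The statistics differ by a bounded amount from those computed with the true factors (Theorem 3, Section 4).

(d) *We find the minimax rate for the factors up to a single, time-invariant linear transformation* (Theorem 4, Section 5). The factors remain estimable when every series has a diverging number of large breaks, but only up to order $T^{1/3}$. Beyond this point, many small breaks can imitate a change in the scale of the factors.

### An overview of the methodology

On a window in which most series are stable, the series that break are outlying rows of a low-rank matrix.

**Stage 1: Filtering.** Outlying rows are down-weighted, which yields local factor estimates. The amount of weight removed determines the windows (Section 3.1).

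**Stage 2: Segmentation.** Each series is segmented separately by penalised regression on the local factors (Section 3.2).

**Screening.** The penalised criterion selects among the candidate factor numbers.

### Notation

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm and $\langle\cdot,\cdot\rangle$ for its inner product. For a matrix $M$, $s_j(M)$ is its $j$th largest singular value (zero beyond its rank), and $P_M$ is the orthogonal projection onto its column space. Intervals are sets of consecutive integers, and $0\log(1/0)=0$. The positive constants $c,C$ may change between occurrences. They are absolute in Theorems 1 and 2 and Proposition 1, and may depend on the quantities $r,A$ of Assumption 3 wherever that assumption is used.

## 2 Factor model with series-specific change-points

We observe

$$x_{it}=\chi_{it}+\epsilon_{it},\qquad \chi_{it}=\lambda_{it}^\top f_t,\qquad 1\le i\le n,\ 1\le t\le T,\tag{1}$$

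where $\lambda_{it},f_t\in\mathbb R^r$ and $n,T\ge2$. In terms of $n\times T$ matrices, $X=\chi+\mathcal E$. The $n\times r$ matrix $\Lambda_t$ has rows $\lambda_{it}^\top$, and the $T\times r$ matrix $F$ has rows $f_t^\top$. A subscript $J$ denotes restriction to the times in $J$. Loadings and factors are deterministic; random ones independent of $\mathcal E$ are covered by conditioning.

Series $i$ has a change-point at $\eta$ if $\lambda_{i\eta}\ne\lambda_{i,\eta+1}$. It lies *within* $J$ if $\eta,\eta+1\in J$. We count change-points as pairs $(i,\eta)$, so a break shared by all series counts $n$ times.

**Assumption 1.** $\mathsf E\exp\langle M,\mathcal E\rangle\le\exp(\|M\|_F^2/2)$ for every $n\times T$ matrix $M$.

The unit scale means that the data have been divided by an upper bound on the noise level. For Gaussian $\mathcal E$, Assumption 1 says that it is centred and that its $nT\times nT$ covariance matrix has norm at most one. After scaling, it also holds for processes $\epsilon_t=\sum_l\Psi_{t,l}u_{t-l}$, where the $u_{it}$ are independent, centred and uniformly sub-Gaussian and $\sum_l\sup_t\|\Psi_{t,l}\|$ is bounded. The idiosyncratic second-order structure may therefore change at every date.

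**Assumption 2.** There is an integer $1\le m\le n$ such that, for every $t$ and every $v$ in the column space of $\Lambda_t$, the $m$ largest of the $v_i^2$ sum to at most $\|v\|^2/2$.

This says that no factor is concentrated on $m$ series. It does not restrict the scale or rank of $\Lambda_t$, so factors may be faint, appear or disappear. Let $\mathcal M(r,K,m)$ be the set of matrices $\chi$ of the form (1) that satisfy Assumption 2 and have at most $K$ change-points.

Section 3 needs only these two assumptions. For individual change-points and for the factors, we use the customary conditions of pervasiveness and non-degeneracy.

**Assumption 3.** The number $r$ is fixed and known. For a constant $A\ge1$ and an integer $L\ge r$:

(i) $\|\lambda_{it}\|\le A$ and $s_r(\Lambda_t)\ge\sqrt n/A$ for all $i,t$;

(ii) $\sqrt{|J|}/A\le s_r(F_J)\le s_1(F_J)\le A\sqrt{|J|}$ for all intervals with $|J|\ge L$.

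Part (i) implies Assumption 2 with $m=\lfloor n/(2A^4)\rfloor$ when $n\ge 2A^4$.

**Assumption 4.** Within every interval of length at most $\Delta$, at most $\varrho n$ series have a change-point, where $\varrho=1/\{4(r+1)A^4\}$.

**Remark 1.** Some condition of this type is needed to identify the factors and the individual change-points. Doubling all loadings and halving the factors from a given date onwards leaves $\chi$ unchanged. To interpret $\Delta$, suppose that the change-points are drawn independently across series, each date being one with probability at most $B/T$. By Hoeffding's inequality, Assumption 4 holds for $\Delta=\lfloor\varrho T/(2B)\rfloor$ with probability at least $1-Te^{-\varrho^2n/2}$. Hence $T/\Delta$ plays the role of the number of change-points per series.

## 3 Estimation of the common component

### 3.1 Leverage filtering

The following routine takes a matrix $Y$ with $n$ rows, an integer $k\ge1$ and a level $\tau>0$. For $w\in[0,1]^n$, let $D_w=\operatorname{diag}(\sqrt{w_i})$ and call $\sum_i(1-w_i)$ the *deficit* of $w$.

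**The algorithm $\mathrm{Filter}(Y,k,\tau)$**

- **Step 0:** Set $w=(1,\dots,1)$.
- **Step 1:** If $s_{k+1}(D_wY)\le4\tau$, return $w$ and the matrix $V$ of the $k$ leading right singular vectors of $D_wY$. If $Y$ has fewer than $k$ columns, take for $V$ the identity matrix padded with zero columns.
- **Step 2:** Otherwise, let $U$ contain the $k+1$ leading left singular vectors of $D_wY$, and let $u_i$ be the squared norm of its $i$th row. Replace $w$ by $w-au$, with $a$ the largest number that keeps all weights nonnegative. Go to Step 1.

Since $u_i=0$ whenever $w_i=0$, each pass sets a further weight to zero, and there are at most $n$ passes.

Iterative down-weighting is a standard device of algorithmic robust statistics (Dunagan and Vempala, 2004; Diakonikolas et al., 2019). For subspace recovery with outliers, see Hardt and Moitra (2013) and Bhaskara and Kumar (2018). The property we use is that, with $k=2r$, the deficit is at most three times the number of outlying rows, whatever the value of $r$ and without any eigengap (Lemma 2).

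### 3.2 Segmentation and screening

A *segmentation* $S$ consists of an integer $k\ge1$, a partition of $\{1,\dots,T\}$ into $N$ intervals called windows, and, for each series $i$ and window $W$, a partition of $W$ into $j_{iW}+1$ segments. Let $\mathcal C(S)$ be the set of matrices with entries $a_{it}^\top v_t$, where $a_{it},v_t\in\mathbb R^k$ and $a_{it}$ is constant on each segment of series $i$. For $M\in\mathcal C(S)$, define

$$\operatorname{pen}(S)=k(T+nN)+\sum_{i,W}j_{iW}\Big(k+\log\frac{e|W|}{j_{iW}}\Big),\qquad \operatorname{crit}(M,S)=\|X-M\|_F^2+C_0\operatorname{pen}(S).$$

Set $\tau_n=11\sqrt n$. For each pair of integers $1\le k\le2n$ and $1\le m\le n$, do the following.

**Stage 1.** Start a window at the first unused time. Extend it one point at a time, for as long as the extended window $W$ has length at most $n$ and $\mathrm{Filter}(X_W,k,\tau_n)$ has deficit at most $m/2$. A single point always passes this test. Let $v_t^\top$, $t\in W$, be the rows of the matrix $V$ returned on the completed window. Repeat until all times are used.

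**Stage 2.** Keep $k$, the windows and the $v_t$ fixed. Minimise $\operatorname{crit}$ over the segments and the coefficients $a_{it}$.

The estimator $\widehat\chi$ is the fit with the smallest criterion over all $(k,m)$. Stage 2 separates over $(i,W)$, and each part is solved exactly by dynamic programming (Bai and Perron, 2003). The procedure therefore needs only polynomially many singular value decompositions and least squares fits.

**Theorem 1.** *There are absolute constants $C_0,C$ such that the following holds under Assumption 1. For every $n\times T$ matrix $\chi$, all $1\le r,m\le n$ and all $0\le K\le nT$,*

$$\mathsf E\|\widehat\chi-\chi\|_F^2\le C\Big\{\inf_{\chi^\circ\in\mathcal M(r,K,m)}\|\chi-\chi^\circ\|_F^2+r(n+T)+\frac nm\,K\Big(r+\log\frac{enT}{K}\Big)\Big\}.$$

The estimator does not depend on $r$, $K$ or $m$, and the factor path is arbitrary. The number $r$ counts the factors present at a single date, which can be far smaller than the number of pseudo-factors.

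### 3.3 Optimality

**Theorem 2.** *Let the $\epsilon_{it}$ be i.i.d. standard normal. There is $c>0$ such that, if $r\vee m\le cn$, $r\le T$ and $0\le K\le nT$, then*

$$\inf_{\widetilde\chi}\sup_{\chi\in\mathcal M(r,K,m)}\mathsf E\|\widetilde\chi-\chi\|_F^2\ge c\min\Big\{nT,\ r(n+T)+K\Big(r+\log\frac{enT}K\Big)\Big\},$$

*where the infimum is over all estimators.*

The risk $nT$ is attained by $X$ itself. Hence Theorems 1 and 2 give the minimax risk whenever $m$ is of order $n$. For fixed $r$ and $K=nB$, the risk per entry is of order

$$\frac1n+\frac1T+\frac BT\log\frac{eT}B.\tag{2}$$

The first two terms form the rate of a stable factor model. The last is the cost of segmenting each series with observed factors.

Full-sample, segment-wise and kernel-weighted PCA all estimate each column of $\chi$ by a linear combination of the columns of $X$. They are thus of the form $XQ$ with a data-dependent $T\times T$ matrix $Q$.

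**Proposition 1.** *Let the $\epsilon_{it}$ be i.i.d. standard normal, $T\ge4$ and $n\ge8T$. There is a model with $f_t\equiv1$, loadings $\pm1$ and one change-point per series, for which*

$$\frac1{nT}\,\mathsf E\min_Q\|XQ-\chi\|_F^2\ge cT^{-1/2}.$$

For the same model, Theorem 1 gives $C(\log T)/T$.

**Remark 2.** Theorem 1 also covers gradual change. Suppose that Assumption 3 holds with $L\le T$ and $n\ge8A^4$, and that $n^{-1}\sum_{i,t}\|\lambda_{i,t+1}-\lambda_{it}\|\le\nu$. Then the risk per entry is at most $C(1/n+1/T+\delta^2)$, where $\delta=\{\nu\log(eT)/T\}^{1/3}$. For $\delta\le1/(2A)$, hold each loading fixed until it has moved by more than $\delta$. This gives an approximation with $K\le n\nu/\delta$ and $m=\lfloor n/(8A^4)\rfloor$. For larger $\delta$, take $K=nT$.

**Remark 3.** Assumption 2 is needed only for computation. By Lemma 4, a near-minimiser of $\operatorname{crit}$ over all $S$ and all $M\in\mathcal C(S)$ satisfies Theorem 1 without that assumption and without the factor $n/m$.

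## 4 Change-point detection for individual series

Consider the intervals $J=(t-h,t+h]\subset\{1,\dots,T\}$ with $L\le h\le n/2$, and let $V_J$ be the matrix returned by $\mathrm{Filter}(X_J,r,\tau_n)$. For a $2h\times r$ matrix $V$ with upper and lower halves $V^-$ and $V^+$, put

$$Q_V=\operatorname{diag}(P_{V^-},P_{V^+})-P_V,\qquad \mathcal T_i(J;V)=\|Q_Vx_{i,J}\|.$$

The matrix $Q_V$ is an orthogonal projection. The square of $\mathcal T_i(J;V)$ is the reduction in the residual sum of squares when the regression of series $i$ on $V$ is allowed to break at $t$.

For each $i$, flag the intervals with $|J|\le\Delta$ and $\mathcal T_i(J;V_J)>C_1\sqrt{\log(nT)}$. Select a shortest flagged interval, discard those that intersect it, and repeat. This selection follows the narrowest-over-threshold principle of Baranowski et al. (2019).

**Theorem 3.** *Let Assumptions 1 and 3 hold. There are constants $C_1,C$ such that, with probability at least $1-(nT)^{-1}-2Te^{-n}$, the following holds for all $i$.*

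*(i) For every $J$ as above within which at most $\varrho n$ series have a change-point,*

$$\|(I-P_{V_J})F_J\|\le C,\qquad |\mathcal T_i(J;V_J)-\mathcal T_i(J;F_J)|\le C\Big(1+\sqrt{\log(nT)/h}\Big).$$

*If also series $i$ has no change-point within $J$, then $\|(I-P_{V_J})x_{i,J}-\epsilon_{i,J}\|\le C\sqrt{\log(nT)}$.*

*(ii) Under Assumption 4, series $i$ has a change-point within every interval selected for it. Let $\eta$ be a change-point of series $i$, and put*

$$\kappa=\|\lambda_{i,\eta+1}-\lambda_{i\eta}\|,\qquad h_\eta=L\vee\lceil C\kappa^{-2}\log(nT)\rceil.$$

*If $2h_\eta\le\Delta\wedge n$, and $\eta$ is at distance at least $3h_\eta$ from $0$, $T$ and the other change-points of series $i$, then $\eta$ lies within a selected interval of length at most $2h_\eta$.*

The number of change-points of a series is thus never over-estimated, and it is exact if all of them meet the conditions in (ii). The spacing condition concerns series $i$ alone, and the other series may contain undetectable breaks. With an observed constant factor, the problem is that of changes in a univariate mean. There, spacing and localisation error of order $\kappa^{-2}$ cannot be improved (Wang et al., 2020).

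The last bound in (i) permits change-point analysis of the idiosyncratic components. Take two series with no change-point within $J$, and $h\ge\log(nT)$. By the Cauchy–Schwarz inequality, replacing errors by residuals alters any contrast $h^{-1/2}\sum_s\pm\epsilon_{is}\epsilon_{i',s+l}$ over $J$ by at most $C\sqrt{\log(nT)}$.

## 5 Estimation of the factors

The estimates above determine the factors up to a different linear transformation on each window. To use the factors in a regression, or to compare their volatility across decades, one transformation must serve the whole sample. For a $T\times r$ matrix $\widehat F$, we therefore use the loss

$$\mathcal L(\widehat F,F)=\frac1T\min_{H\in\mathbb R^{r\times r}}\|\widehat FH-F\|_F^2 .$$

Our estimator links neighbouring windows through the series that are stable on both.

- **Step 1:** With $L=\lfloor\Delta/4\rfloor$, split time into consecutive blocks $J_1,J_2,\dots$ of lengths in $[L,2L)$. Let $V_b$ be the matrix returned by $\mathrm{Filter}(X_{J_b},r,6\sqrt{n+\Delta})$.
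- **Step 2:** Run $\mathrm{Filter}([X_{J_b}V_b,\,X_{J_{b+1}}V_{b+1}],r,C_2\sqrt n)$. Let $U_b^-$ and $U_b^+$ be the upper and lower $r\times r$ halves of the returned matrix.
- **Step 3:** Set $\widehat M_1=I$, $\widehat M_{b+1}=U_b^+(U_b^-)^{-1}\widehat M_b$ and $\widehat F_{J_b}=V_b\widehat M_b$. If some $U_b^-$ is singular, set $\widehat F=0$.

Let $\mathcal P(\Delta)$ be the class of models (1) satisfying Assumptions 1, 3 and 4 with $L=\lfloor\Delta/4\rfloor$.

**Theorem 4.** *Fix $r\ge1$ and $A\ge8\sqrt r$. There are constants $C_2,c,C,n_0$ such that the following holds for $n\ge n_0$ and $4r\le\Delta\le T\le n^2$, with $B=T/\Delta$.*

*(i) The estimator above satisfies*

$$\sup_{\mathcal P(\Delta)}\mathsf E\,\mathcal L(\widehat F,F)\le C\min\Big\{1,\ \frac1n+\frac{B^3}T\Big\}.$$

*(ii) Every estimator $\widetilde F$ satisfies*

$$\sup_{\mathcal P(\Delta)}\mathsf E\,\mathcal L(\widetilde F,F)\ge c\min\Big\{1,\ \frac1n+\frac{B^3}T\Big\},$$

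*even if the supremum is restricted to models in which no series has more than $B$ change-points.*

*(iii) Over the models in $\mathcal P(\Delta)$ with i.i.d. standard normal $\epsilon_{it}$, the minimax risk is at least $c\min\{1,\,B^3/(T\log^4(nT))\}$.*

For bounded $B$ we obtain the rate $1/n+1/T$ that Bai and Ng (2002) established for stable models, although every series may now have breaks of fixed size. Uniformly consistent estimation is possible exactly when $B=o(T^{1/3})$. By (iii), the exponent is the same when the noise distribution is known. For $T^{1/3}\ll B\ll T$, the products $\lambda_{it}^\top f_t$ can be recovered by (2), but the factors cannot.

The exponent has a simple origin. Let the loadings of each series jump upwards by about $\Delta^{-1/2}$, at $B$ random dates. No single jump is detectable. Together they act as a smooth drift of total size $B\Delta^{-1/2}=(B^3/T)^{1/2}$, which an opposite drift in the factors cancels.

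## 6 Conclusions

Factor analysis does not require the series of a panel to share their change-points. We have given the minimax rates for the common component and for the factors, polynomial-time estimators attaining them, and a method for dating the change-points of each series.

The results are theoretical: the constants are not optimised, and we report no numerical study. The procedures need a bound on the noise level, and those of Sections 4 and 5 also use the parameters of Assumptions 3 and 4. We leave open whether a polynomial-time estimator can avoid the factor $n/m$ when $m=o(n)$, and the exact power of the logarithm in Theorem 4 (iii).

## Appendix A: Proofs

### A.1 Preliminary results

If $F$ has $r$ linearly independent columns and $V$ has at most $r$ columns, then

$$\|P_V-P_F\|\le\|(I-P_V)F\|/s_r(F).\tag{3}$$

This is trivial if the right side is at least one. Otherwise the projections have equal rank, and $\|P_V-P_F\|=\|(I-P_V)P_F\|$.

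**Lemma 1.** *Let $Z$ be an $a\times b$ matrix satisfying Assumption 1. Then $\mathsf P\{\|Z\|^2>18(a+b+u)\}\le e^{-u}$ for $u\ge0$.*

*Proof.* There are $1/4$-nets of the two unit spheres with at most $9^a$ and $9^b$ points, and $\|Z\|$ is at most twice the maximum of $x^\top Zy$ over them. Apply $\mathsf P(x^\top Zy>s)\le e^{-s^2/2}$ and the union bound. ∎

Assumption 1 passes to submatrices, and to products with fixed matrices having orthonormal columns. Split time into consecutive blocks of length $n$, the last possibly shorter. Let $\mathcal E^\circ$ equal $\mathcal E$ on the blocks $J$ with $\|\mathcal E_J\|^2\le54n$, and zero on the others. An interval of length at most $n$ meets at most two blocks. Lemma 1, with $\|\mathcal E_J\|_F^2\le n\|\mathcal E_J\|^2$, gives

$$\max_{|J|\le n}\|\mathcal E^\circ_J\|\le\tau_n,\qquad \mathsf E\|\mathcal E-\mathcal E^\circ\|_F^2\le C(n+T),\qquad \mathsf P(\mathcal E\ne\mathcal E^\circ)\le2Te^{-n}.\tag{4}$$

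**Lemma 2.** *Let $(w,V)$ be the output of $\mathrm{Filter}(Y,k,\tau)$, and let $G$ be a set of rows.*

*(i) Suppose that $Y_G=Y^0+R+Z$, where $\operatorname{rank}Y^0\le r\le k$, $\|R\|_F^2\le(k+1-r)\tau^2$ and $\|Z\|\le\tau$. Then the deficit of $w$ is at most $\frac43\,\frac{k+1}{k+1-r}\,|G^c|$.*

*(ii) For any set $J$ of columns, with $V_J$ the corresponding rows of $V$, we have $\|D_wY_J(I-P_{V_J})\|\le4\tau$.*

*(iii) Suppose that $k=r$, $|G^c|\le\varrho n$ and $Y_G=\Lambda_G\Phi^\top+Z$, where $\|Z\|\le\tau$ and $\Lambda$ satisfies Assumption 3 (i). Then $\|(I-P_V)\Phi\|\le8A\tau/\sqrt n$.*

*Proof.* (i) In Step 2, write $U=D_wY\bar V\Sigma^{-1}$, where $\bar V$ and $\Sigma$ hold the $k+1$ leading right singular vectors and singular values. Then $\|\bar V\Sigma^{-1}\|\le1/(4\tau)$. Put $p=k+1-r$, and choose a $(k+1)\times p$ matrix $O$ with orthonormal columns such that $Y^0\bar V\Sigma^{-1}O=0$. Then

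$$\|U_GO\|_F\le\frac{\|R\|_F+\tau\sqrt p}{4\tau}\le\frac{\sqrt p}2,\qquad \|UO\|_F^2=p.$$

Hence $\sum_{i\notin G}u_i\ge3p/4$, while $\sum_iu_i=k+1$. In each pass, at least the fraction $3p/\{4(k+1)\}$ of the removed weight comes from $G^c$, which holds weight $|G^c|$ initially.

(ii) At termination, $D_wY=HV^\top+Z'$ for some $H$, with $\|Z'\|\le4\tau$. Restrict to the columns in $J$ and multiply by $I-P_{V_J}$.

(iii) By (i), the weights $w_i\mathbb I(i\in G)$ have deficit at most $2(r+1)\varrho n=n/(2A^4)$. So the smallest eigenvalue of $\sum_{i\in G}w_i\lambda_i\lambda_i^\top$ is at least $n/(2A^2)$. By (ii), $\|(D_w\Lambda)_G\Phi^\top(I-P_V)\|\le5\tau$. The claim follows since $5\sqrt2<8$. ∎

The next lemma avoids a spurious logarithm in Theorem 1. It combines the random separation argument of Dudley (1978) with a theorem of Warren (1968): $q\ge d$ real polynomials of degree at most two in $d$ variables realise at most $(8eq/d)^d$ sign vectors in $\{-1,1\}^q$. See Zhang and Kileel (2023) for related covering bounds.

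**Lemma 3.** *Let $\Phi$ map $\mathbb R^d$ to $n\times T$ matrices, with entries that are polynomials of degree at most two. Under Assumption 1, with probability at least $1-2e^{-u}$,*

$$\langle\mathcal E,\Phi(\theta)\rangle^2\le C(d+u)\|\Phi(\theta)\|_F^2\quad\text{for all }\theta.$$

*Proof.* Take $p\ge2$ points at mutual distance at least $\delta$ in $\mathcal U=\{\Phi(\theta)/\|\Phi(\theta)\|_F:\Phi(\theta)\ne0\}$. A uniformly random hyperplane through the origin separates two of them with probability at least $\delta/\pi$. By the union bound, some $q=d+\lceil2\pi\delta^{-1}\log p\rceil$ hyperplanes avoid all these points and separate all pairs. The side on which $\Phi(\theta)$ lies is the sign of a quadratic polynomial, so $p\le(8eq/d)^d$. Thus $y=d^{-1}\log p$ satisfies $e^y\le8e(2+2\pi y/\delta)$, which gives $\log p\le Cd\log(e+1/\delta)$.

The entropy integral of $\mathcal U\cup\{0\}$ is therefore at most $C\sqrt d$. The process $M\mapsto\langle\mathcal E,M\rangle$ has sub-Gaussian increments. By Dudley's inequality (Vershynin, 2018, Theorem 8.1.6), its absolute supremum on $\mathcal U$ is at most $C(\sqrt d+\sqrt u)$ with probability at least $1-2e^{-u}$. ∎

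The following is the model selection argument of Birgé and Massart (2001), in a form that permits a random comparator.

**Lemma 4.** *For a suitable $C_0$, there is a random variable $\xi\ge0$ with $\mathsf E\xi\le2$ such that, whenever $M\in\mathcal C(S)$, $M'\in\mathcal C(S')$ and $\operatorname{crit}(M,S)\le\operatorname{crit}(M',S')+1$,*

$$\|M-\chi\|_F^2\le3\|M'-\chi\|_F^2+C\{\operatorname{pen}(S')+\xi\}.$$

*Proof.* A window $W$ has at most $(e|W|/j)^j$ partitions into $j+1$ segments, and there are $2^{T-1}$ choices of windows. Hence

$$\sum_Se^{-2\operatorname{pen}(S)}\le\sum_{k\ge1}2^{T-1}e^{-2kT}\max_{N\ge1}\Big(\sum_{j\ge0}e^{-2(1+j)}\Big)^{nN}\le1.$$

The set $\mathcal C(S)-\mathcal C(S')$ is the image of a quadratic map in at most $\operatorname{pen}(S)+\operatorname{pen}(S')$ variables. Apply Lemma 3 with $u+2\operatorname{pen}(S)+2\operatorname{pen}(S')$ in place of $u$, and sum over all pairs. This gives $\xi\ge0$ with $\mathsf P(\xi>u)\le2e^{-u}$ such that, for all $S,S',M,M'$,

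$$2\langle\mathcal E,M-M'\rangle\le\tfrac14\|M-M'\|_F^2+C_0\{\operatorname{pen}(S)+\operatorname{pen}(S')+\xi\},$$

which defines $C_0$. The hypothesis reads

$$\|M-\chi\|_F^2+C_0\operatorname{pen}(S)\le\|M'-\chi\|_F^2+C_0\operatorname{pen}(S')+2\langle\mathcal E,M-M'\rangle+1.$$

Combine these with $\|M-M'\|_F^2\le2\|M-\chi\|_F^2+2\|M'-\chi\|_F^2$. ∎

### A.2 Proof of Theorem 1

Fix $\chi^\circ\in\mathcal M(r,K,m)$; loadings, factors and change-points below refer to $\chi^\circ$. Write $X=\chi^\circ+R+\mathcal E^\circ$. By (4),

$$\mathsf E\|R\|_F^2\le2\|\chi-\chi^\circ\|_F^2+C(n+T).\tag{5}$$

Consider the run with this $m$ and with $k=2r$. We construct an accurate fit that is available to its Stage 2.

*The number of windows.* Let $W$ be a window that is not the last and has length below $n$. Its extension $W^+$ by one point has deficit above $m/2$. Apply Lemma 2 (i) with $G$ the series having no change-point within $W^+$. It shows that either more than $m/6$ change-points lie within $W^+$, or $\|R_{W^+}\|_F^2>(r+1)\tau_n^2$. Each change-point lies within at most one $W^+$, and each time belongs to at most two. Therefore

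$$N\le1+\frac Tn+\frac{6K}m+\frac{2\|R\|_F^2}{r\tau_n^2}.\tag{6}$$

*Approximation.* Scan each window from left to right, and start a new piece whenever the next point would bring the number of change-points within the current piece above $m/2$. Each cut accounts for more than $m/2$ change-points, counting those at the cut. There are thus at most $2K/m$ cuts in all.

Let $J$ be a piece, and $(w,V)$ the filter output on its window. Let $G$ be the series with no change-point within $J$, and $\Lambda_G$ their loadings. Put $\Theta=(I-P_{V_J})F_J$, with rows $\theta_t^\top$, and

$$\Gamma=\operatorname{diag}(\sqrt{w_i}:i\in G)\,\Lambda_G\Theta^\top.$$

By Lemma 2 (ii) and (4), $\Gamma=Z'+R'$ with $\|Z'\|\le5\tau_n$ and $\|R'\|_F\le\|R_J\|_F$. Since $\Gamma$ has rank at most $r$, taking the inner product with $\Gamma$ gives $\|\Gamma\|_F\le5\tau_n\sqrt r+\|R_J\|_F$.

The weights $w_i\mathbb I(i\in G)$ have deficit at most $m$. By Assumption 2, they retain at least half of the squared norm of $\Lambda_t\theta_t$, for each $t\in J$. Hence

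$$\sum_{t\in J}\|\Lambda_t\theta_t\|^2\le2\|\Gamma\|_F^2\le100r\tau_n^2+4\|R_J\|_F^2.\tag{7}$$

The left side includes the series that break within $J$.

Define $M'_{it}=\lambda_{it}^\top(f_t-\theta_t)$. On each piece, $f_t-\theta_t$ is a fixed linear function of $v_t$. So $M'$ is feasible in Stage 2, for the segmentation $S'$ that cuts each series at its own change-points and at the ends of the pieces. Summing (7) over the pieces and using (6),

$$\|M'-\chi^\circ\|_F^2\le C\{r(n+T)+rnK/m+\|R\|_F^2\}.$$

*The penalty.* For $S'$, the total $K'=\sum_{i,W}j_{iW}$ is at most $K+2nK/m\le3nK/m$. The log-sum inequality gives

$$\sum_{i,W}j_{iW}\log\frac{e|W|}{j_{iW}}\le K'\log\frac{enT}{K'}\le\frac{3nK}m\log\frac{enT}K.$$

For $K'<K$, the last step uses that $x\log(enT/x)$ increases on $[0,nT]$. With (6), we obtain

$$\operatorname{pen}(S')\le C\Big\{r(n+T)+\frac nmK\Big(r+\log\frac{enT}K\Big)+\|R\|_F^2\Big\}.$$

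The criterion of $\widehat\chi$ is at most $\operatorname{crit}(M',S')$. Apply Lemma 4, take expectations and use (5). ∎

### A.3 Proof of Theorem 2

We use the following bounds of Davidson and Szarek (2001). For an $a\times b$ standard Gaussian matrix, each of $s_1\le\sqrt a+\sqrt b+u$ and $s_b\ge\sqrt a-\sqrt b-u$ fails with probability at most $e^{-u^2/2}$.

Let $n'=\lfloor n/2\rfloor$. For small $c$, these bounds and a union bound over sets of $m$ rows give an $(n-n')\times r$ matrix $\Gamma$ such that $s_r(\Gamma)\ge\sqrt n/2$ and all its $m$-row submatrices have norm at most $\sqrt n/4$. Give $n-n'$ series the constant loadings $a\Gamma$. Assumption 2 then holds for any bounded collection of loadings of the other $n'$ series, provided that $a$ is large enough.

In standard Gaussian noise, the minimax risk over a $d$-dimensional subspace is $d$. Over $s$-sparse vectors in $\mathbb R^p$, it is at least $cs\log(ep/s)$ (Birgé and Massart, 2001). Both lower bounds hold, up to a constant, on bounded subsets. We apply them to three submodels.

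1. Give the $n'$ series zero loadings and leave $F$ free. This is a subspace of dimension $rT$.
2. Let $f_t$ cycle through the standard basis of $\mathbb R^r$. Divide the $n'$ series into a total of $\min\{n'+K,\,n'\lfloor T/r\rfloor\}$ fixed segments of length at least $r$, with free loadings. The dimension is at least $c\min\{r(n+K),nT\}$.
3. Let $f_t$ be a nonzero constant, and allow $\lfloor K/2\rfloor\wedge n'T$ nonzero entries in the $n'$ rows. For $K\ge2$, the risk is at least $cK\log(enT/K)$. For $K\le1$, this quantity is at most $n+T$ and is covered by the first two cases.

The largest of the three bounds gives the theorem. ∎

### A.4 Proof of Proposition 1

Put $l=\lfloor\sqrt T\rfloor$ and $q=\lfloor T/(2l)\rfloor$, so that $1\le q\le l$. Form $q$ groups of at least $n/(2q)$ series each. In group $b$, let the loadings change from $-1$ to $1$ at $\eta_b=(2b-1)l$. The vectors

$$y_b=(2l)^{-1/2}\big(\mathbf 1_{(\eta_b,\eta_b+l]}-\mathbf 1_{(\eta_b-l,\eta_b]}\big)$$

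are orthonormal, and $\chi y_b$ is $\sqrt{2l}$ times the indicator of group $b$. Hence $s_q(\chi)\ge\sqrt n$.

The Gaussian bounds above show that, with probability at least $1/2$, we have $\|\mathcal E\|\le2\sqrt n$ and $s_T\{(I-P_\chi)\mathcal E\}\ge\sqrt n/4$. On this event, take any $Q$ and put $z=\|XQ-\chi\|_F$. Projecting by $I-P_\chi$ gives $\|Q\|_F\le4z/\sqrt n$, and so $\|\chi(Q-I)\|_F\le9z$. If $P$ projects onto the $q$ leading right singular vectors of $\chi$, then

$$\sqrt q=\|P\|_F\le\|P(Q-I)\|_F+\|Q\|_F\le13z/\sqrt n.$$

Thus $z^2\ge cn\sqrt T$. ∎

### A.5 Proof of Theorem 3

Apply (4), and Lemma 1 with $u=4\log(nT)$ to the at most $nT^2$ pairs $(i,J)$. With the stated probability, $\mathcal E=\mathcal E^\circ$ and, for all these pairs,

$$\|\epsilon_{i,J}\|\le C\sqrt{h+\log(nT)},\qquad \|\operatorname{diag}(P_{F_J^-},P_{F_J^+})\,\epsilon_{i,J}\|\le C\sqrt{\log(nT)}.$$

The second bound also controls $\|P_{F_J}\epsilon_{i,J}\|$ and $\|Q_{F_J}\epsilon_{i,J}\|$.

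(i) Lemma 2 (iii) gives $\|(I-P_{V_J})F_J\|\le C$. By restriction, the same holds on each half of $J$. From (3) and Assumption 3 (ii),

$$\|P_{V_J}-P_{F_J}\|+\|Q_{V_J}-Q_{F_J}\|\le C/\sqrt h.$$

The bound on the statistics follows, since $\|x_{i,J}\|\le C\sqrt{h+\log(nT)}$. If series $i$ has no change-point within $J$, then

$$(I-P_{V_J})x_{i,J}-\epsilon_{i,J}=(I-P_{V_J})F_J\lambda_{it}-P_{F_J}\epsilon_{i,J}-(P_{V_J}-P_{F_J})\epsilon_{i,J},$$

and each term has norm at most $C\sqrt{\log(nT)}$.

(ii) For $|J|\le\Delta$, part (i) gives a constant $C_1$ with

$$\big|\mathcal T_i(J;V_J)-\|Q_{F_J}\chi_{i,J}\|\big|\le C_1\sqrt{\log(nT)}.$$

If series $i$ has no change-point within $J$, then $Q_{F_J}\chi_{i,J}=0$ and $J$ is not flagged. For $J=(\eta-h_\eta,\eta+h_\eta]$, we have

$$\|Q_{F_J}\chi_{i,J}\|^2=\min_a\big\{\|F_J^-(\lambda_{i\eta}-a)\|^2+\|F_J^+(\lambda_{i,\eta+1}-a)\|^2\big\}\ge\frac{h_\eta\kappa^2}{2A^2}.$$

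So $J$ is flagged if the constant in $h_\eta$ exceeds $8A^2C_1^2$. Some selected interval of length at most $2h_\eta$ then intersects $J$. Series $i$ has a change-point within that interval, at distance less than $3h_\eta$ from $\eta$. This must be $\eta$. ∎

### A.6 Proof of Theorem 4 (i)

Taking $H=0$ shows that $\mathcal L\le rA^2$ always. We may therefore assume that $B^3/T=T^2/\Delta^3$ is below a small constant. Since $T\ge\Delta$, this makes $\Delta$ large. Write $F_b$ and $\mathcal E_b$ for the restrictions to $J_b$. By Lemma 1, outside an event of probability at most $2Te^{-n}\le C/n$, we have for all $b$

$$\|\mathcal E_b\|\le6\sqrt{n+\Delta},\qquad\|\mathcal E_bP_{F_b}\|\le8\sqrt n.$$

*Local estimates.* Put $M_b=V_b^\top F_b$ and $\delta=\Delta^{-1/2}+n^{-1/2}$. Lemma 2 (iii) and (3) give

$$\|F_b-V_bM_b\|\le C\delta\sqrt\Delta,\qquad\|P_{V_b}-P_{F_b}\|\le C\delta.\tag{8}$$

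As $\delta$ is small, the singular values of $M_b$ lie in $[c\sqrt\Delta,C\sqrt\Delta]$. Since $\Delta\le n^2$,

$$\|\mathcal E_bV_b\|\le\|\mathcal E_bP_{F_b}\|+\|\mathcal E_b\|\,\|(I-P_{F_b})V_b\|\le8\sqrt n+C\delta\sqrt{n+\Delta}\le C_2\sqrt n/2,$$

which defines $C_2$.

*Alignment.* In Step 2, the series with no change-point within $J_b\cup J_{b+1}$ have signal $\Lambda_G[M_b^\top,M_{b+1}^\top]$, and their noise has norm at most $C_2\sqrt n$. By Lemma 2 (iii), there is a matrix $H_b$ with $\|H_b\|\le C\sqrt\Delta$ such that

$$\|M_b-U_b^-H_b\|+\|M_{b+1}-U_b^+H_b\|\le C.$$

It follows that $s_r(U_b^-)\ge\{s_r(M_b)-C\}/\|H_b\|\ge c$. Hence $\|U_b^+(U_b^-)^{-1}M_b-M_{b+1}\|\le C$, that is,

$$U_b^+(U_b^-)^{-1}M_b=M_{b+1}(I+\Xi_b),\qquad\|\Xi_b\|\le C/\sqrt\Delta.$$

By induction, $\widehat M_bM_1=M_b(I+\Xi_{b-1})\cdots(I+\Xi_1)$. There are at most $8B$ blocks, so the product is within $e^{CB/\sqrt\Delta}-1\le CB/\sqrt\Delta$ of the identity. With (8),

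$$T^{-1}\|\widehat FM_1-F\|_F^2\le C(\delta^2+B^2/\Delta)\le C(1/n+B^3/T).\qquad ∎$$

### A.7 Proof of Theorem 4 (ii) and (iii)

Let $\bar\lambda_i$ and $\bar f_t$ cycle through $\sqrt r$ times the standard basis of $\mathbb R^r$. Put $\bar\chi_{it}=\bar\lambda_i^\top\bar f_t\in\{0,r\}$. Assumption 3 holds if each $\lambda_{it}$ is $\bar\lambda_i$ times a number in $[1/4,2]$, and each $f_t$ is $\bar f_t$ times a number in $[1/2,2]$.

We compare Model 0, with factors $\bar f_t$, and Model 1, with factors $\phi_t\bar f_t$, where $\phi_t\in[1/2,2]$. Let $\operatorname{var}(\phi)$ be the empirical variance of $\phi_t$ over $t=r,2r,\dots,r\lfloor T/r\rfloor$. By (3), for any $\widetilde F$,

$$\mathcal L(\widetilde F,F^0)+\mathcal L(\widetilde F,F^1)\ge c\|P_{F^0}-P_{F^1}\|^2\ge c\operatorname{var}(\phi).\tag{9}$$

The last step applies $I-P_{F^0}$ to the column of $F^1$ supported on the multiples of $r$. If $\phi$ is monotone with increments of modulus at least $\zeta$, then $\operatorname{var}(\phi)\ge c\zeta^2T^2$.

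In each construction, the parameters are drawn at random and the two models are coupled. Let $\Omega$ be the event that both belong to the class and produce the same data. By (9), the minimax risk is at least $c\,\mathsf E\{\operatorname{var}(\phi)\,\mathbb I(\Omega)\}$.

Set $D=\lceil4\Delta/\varrho\rceil$. In all constructions the change-points are independent across series, and each date is one with probability at most $2/D$. By Hoeffding's inequality, Assumption 4 fails with probability at most $Te^{-\varrho^2n/2}$, which is small for $n\ge n_0$.

*Part (ii), the term $1/n$.* Let the $z_{it}$ be i.i.d. $\mathcal N(0,1/2)$, and let $\phi_t=1+\omega_t/(2r\sqrt n)$, with independent random signs $\omega_t$. Both models have loadings $\bar\lambda_i$. Model 1 has noise $z_{it}$, and Model 0 has noise $z_{it}+(\phi_t-1)\bar\chi_{it}$, so the data coincide. The added noise has independent centred columns of norm at most $1/2$. By Hoeffding's lemma, Assumption 1 holds. Finally, $\mathsf E\operatorname{var}(\phi)\ge c/n$.

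*Part (ii), the term $B^3/T$.* For each $i$ and $j\ge0$, draw $\upsilon_{ij}$ independently and uniformly from $(jD,(j+1)D]$. Put

$$\delta=\min\Big\{\frac1{2r\sqrt D},\frac D{2T}\Big\},\qquad a_{it}=1+\delta\,\#\{j:\upsilon_{ij}\le t\},\qquad\phi_t=\frac1{\mathsf Ea_{it}}=\frac1{1+\delta t/D}.$$

Then $1\le a_{it}\le2$, and each series has at most $\lceil T/D\rceil\le B$ change-points. Model 1 has loadings $a_{it}\bar\lambda_i$ and noise $z_{it}$. Model 0 has loadings $\bar\lambda_i$ and noise $z_{it}+(a_{it}\phi_t-1)\bar\chi_{it}$. Again the data coincide.

For $t\in(jD,(j+1)D]$, the variable $a_{it}\phi_t-1$ depends only on $\upsilon_{ij}$, is centred, and has modulus at most $\delta$. The added noise thus consists of independent centred blocks of norm at most $r\delta\sqrt D\le1/2$, and Assumption 1 holds. The sequence $\phi$ decreases by at least $\delta/(4D)$ at each step. Hence $\operatorname{var}(\phi)\ge c\min\{1,T^2/D^3\}$, which proves (ii).

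*Part (iii), construction.* We use moment matching, in the manner of Lepski et al. (1999). Put

$$q=\lceil2\log(nT)\rceil,\qquad\delta=\frac1{12rq\sqrt D},\qquad\zeta=\min\Big\{\frac\delta{2qD},\frac1{2T}\Big\}.$$

Let $p$ be a polynomial of degree at most $q$, bounded by one on $[1-\delta,1+\delta]$. Bernstein's inequality gives $|p'|\le2q/\delta$ on the middle half of this interval, so $|p(1+\zeta)-p(1)|\le1/D$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\mu=\mu^+-\mu^-$ on the interval, of total variation at most $1/D$, with $\int p\,d\mu=p(1+\zeta)-p(1)$ for all $p$ of degree at most $q$. Its two parts have equal mass.

Add $\mu^+$ to a unit atom at $1$, and $\mu^-$ to a unit atom at $1+\zeta$. Normalising gives probability laws $\pi_0$ and $\pi_1$ with the same first $q$ moments. Each has mass at most $1/D$ away from its distinguished atom.

Cut each series into blocks at the dates congruent to $\upsilon_i$ modulo $D$, where the $\upsilon_i$ are independent, uniform and common to both models. In Model $j$, draw $y_{it}$ independently from $\pi_j$, and let $b_{it}$ be the product of the $y_{is}$ over the times $s\le t$ in the block containing $t$. Set $\chi_{it}=b_{it}\bar\chi_{it}$ and add standard normal noise. In Model 0 the loadings are $b_{it}\bar\lambda_i$. In Model 1 we take $\phi_t=(1+\zeta)^t$ and loadings $\phi_t^{-1}b_{it}\bar\lambda_i$. In either model, a loading changes only at the start of a block or at a draw that differs from the atom.

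Let $N$ be the number of such draws in a block. Then $\mathsf Ee^{sN}\le\exp(e^s-1)$ for $s\ge0$, and $|\log b_{it}|\le2\delta(N+1)$ on the block. With probability at least $1-CnTe^{-q}$, all blocks have $N\le q$. In that case $b_{it}\in[1/2,2]$, and Assumption 3 holds.

*Part (iii), indistinguishability.* Condition on the $\upsilon_i$. On one block, the data minus $\bar\chi$ are $\mathcal N(\theta,I)$ given the vector $\theta=((b_{it}-1)\bar\chi_{it})_t$. A monomial of degree at most $q$ in $\theta$ has degree at most $q$ in each $y_{is}$, so its expectation is the same in both models. Moreover, $\|\theta\|\le(N+1)e^{2\delta(N+1)}/(6q)$ and $2\delta(q+1)\le1$. Therefore

$$\mathsf E\|\theta\|^{q+1}\le\frac{(q+1)!}{(6q)^{q+1}}\,\mathsf Ee^{2(N+1)}\le C3^{-q}.$$

The likelihood ratio has the Hermite expansion $\exp(\theta^\top x-\|\theta\|^2/2)=\sum_{j\ge0}\psi_j(\theta,x)$. Here $\psi_j$ is homogeneous of degree $j$ in $\theta$, and the terms are orthogonal under $\mathcal N(0,I)$, with squared norms $\|\theta\|^{2j}/j!$. The remainder after degree $q$ has $L^1$ norm at most $3\|\theta\|^{q+1}$. For $\|\theta\|\le1$ this follows from its $L^2$ norm. For $\|\theta\|>1$, the triangle inequality bounds it by $1+\sqrt e\,\|\theta\|^q$.

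The terms of degree at most $q$ cancel between the models, so the laws of one block differ by at most $C3^{-q}$ in total variation. There are at most $nT$ independent blocks. The laws of $X$ thus differ by at most $CnT3^{-q}$, and a maximal coupling gives $\mathsf P(\Omega)\ge1/2$ for $n\ge n_0$. Finally,

$$\operatorname{var}(\phi)\ge c\zeta^2T^2\ge c\min\{1,\ T^2/(q^4D^3)\}.\qquad ∎$$
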